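# Integer group determinants of arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taussky-Todd asked which integers are values of the group determinant of a finite group $G$. We prove that for every $G$ the answer is a finite, computable list of factorization patterns, governed by an explicit number field. We determine in closed form, for every $G$, all congruences satisfied by the values prime to $|G|$. We give a criterion for these values for every $p$-group of odd order, which solves a problem of Panraksa. We also solve the Lind–Lehmer problem for all abelian $2$-groups and $3$-groups, all groups of odd prime exponent, and almost all abelian $p$-groups.

## 1. Introduction

For a finite group $G$ and $F=\sum a_gg\in\mathbb Z[G]$, let $D(F)=D_G(F)=\det(a_{gh^{-1}})$. This is the determinant of left multiplication by $F$. Let $S(G)$ be the set of its values, and $S^*(G)$ the set of values prime to $|G|$.

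The *Taussky-Todd problem* (1977) is to describe $S(G)$. The *Lind–Lehmer problem* [Li] is to find
$$\lambda(G)=\min\{|m|\ge2: m\in S(G)\}.$$
We put $I(G)=|G|/\exp G$. When a prime $p$ is understood, we put
$$T_n=\{m\in\mathbb Z: m^{p-1}\equiv1 \bmod p^n\},\qquad \tau_n=\min\{|m|\ge 2:m\in T_n\}.$$

### Previous results

Both problems have been studied one group or one family at a time.

* **Complete descriptions.** $S(G)$ is known for $|G|\le19$, for some further small groups, and for a few families such as $C_p$ and $C_{2p}$; see [MP2, MP3]. Panraksa recently treated $C_p^2$ for regular $p$ [P1], and the nonabelian group $G_p=C_{p^2}\rtimes C_p$ for $p=3,5$ [P2].
* **Coprime values.** For cyclic groups every coprime value occurs (Laquer, Newman [Ne]). For odd $p$, one has $S^*(C_p^n)=T_n$ (Odoni; DeSilva and Pinner [DP]), and $S^*=T_3$ for the Heisenberg group [MP1]. Panraksa [P2] proved $T_3\subseteq S^*(G_p)\subseteq T_2$ and asked for $S^*(G_p)$ when $p\ge7$. The prime values are known for $G_p$ [P2] and for abelian $p$-groups with a direct factor $C_p$ [YY].
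* **Minimal values.** Among noncyclic abelian $p$-groups, $\lambda$ is known for $C_p^n$ [DP], for $C_2^r\times C_4^s$, $C_2\times C_{2^k}$ and $C_3\times C_{3^k}$ [MPP], and for various other $3$-groups [CP]. It is also known when one factor is very large, and for many individual groups by computer [DMPP].
* **Multiples of $p$.** For $p\ge5$, the sharp power of $p$ is known for $C_{p^t}\times C_p^{n-1}$ with $n\le5$, and for abelian $p$-groups of rank two [MP2]. Descriptions up to density zero are known for cyclic groups [Tr] and for $C_p^2$ [P1].

### New results

The known descriptions of $S(G)$ sort the primes into finitely many types and list the permitted products. Our first theorem shows that such a description exists, and can be computed, for every finite group.

**Theorem 1.** *Let $G$ have order $N$, and let $L$ be the narrow ray class field of $\mathbb Q(\zeta_N)$ modulo $N$. One can compute a finite set $E$ of primes, containing those dividing $N$, and an integer $B$, with the following properties. Say that two primes have the same* type *if they are equal, or if both lie outside $E$ and have the same Frobenius class in $\mathrm{Gal}(L/\mathbb Q)$.*

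*(a) For distinct primes $q_j$, whether $\pm q_1^{e_1}\cdots q_s^{e_s}$ lies in $S(G)$ depends only on its* pattern*: the sign, and the type and exponent of each $q_j$.*

*(b) Every nonzero element of $S(G)$ is a product of elements of $S(G)$ with at most $B$ prime factors, counted with multiplicity.*

*(c) The finitely many patterns of these generators can be computed from $G$.*

*If no simple factor of $\mathbb Q[G]$ is a totally definite quaternion algebra (for example, if $N$ is odd), then $E$ can be taken to be the set of prime divisors of $N$.*

The bound $B$ is far too large for practical use. The remaining theorems are explicit.

**Theorem 2.** *Let $G$ be a finite group with Sylow $p$-subgroup $P$. Put $I=I(P)$ and $U_p(G)=D_G(\mathbb Z_p[G]^\times)$. For odd $p$,*
$$U_p(G)=\{u\in\mathbb Z_p^\times: u^{p-1}\equiv 1 \bmod pI\}.$$
*For $p=2$,*
$$U_2(G)=\begin{cases}\mathbb Z_2^\times&\text{if $P$ is cyclic,}\\ 1+4I\mathbb Z_2&\text{if $P$ is noncyclic and its elements of order $<\exp P$ form a subgroup of index $2$,}\\ 1+2I\mathbb Z_2&\text{otherwise.}\end{cases}$$
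*Every element of $S(G)$ prime to $p$ lies in $U_p(G)$. There are no further congruence conditions on $S^*(G)$: an integer lying in $U_p(G)$ for all $p$ dividing $|G|$ is congruent to an element of $S(G)$ modulo every positive integer.*

For the next statement, let $p$ be odd and $\zeta=\zeta_p$. Identify $\mathbb Z_p[\zeta]/(p)$ with $\mathbb F_p[w]/(w^{p-1})$ by $\zeta\mapsto\exp w$. The $p$-adic logarithm of a unit $\alpha\in\mathbb Z_p[\zeta]$ is divisible by $(1-\zeta)^2$. We write its image as $\sum_{k=2}^{p-2}\ell_k(\alpha)w^k$. Throughout, $\mathrm{Nm}$ denotes the absolute norm.

**Theorem 3.** *Let $p$ be any prime and let $G$ have order $p^n>1$.*

*(a) $T_n\subseteq S(G)$.*

*(b) Suppose $G$ is not cyclic, and is not a nonabelian dihedral, semidihedral or generalized quaternion $2$-group. If $|m|$ is prime, then $m\in S(G)$ if and only if $m\in T_n$.*

*(c) Let $p$ be odd. If $G$ has exponent $p$, then $S^*(G)=T_n$ and $\lambda(G)=\tau_n$. The set $S^*(G)$ is a union of residue classes if and only if $G$ is cyclic or has exponent $p$.*

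*(d) Let $p$ be odd. An integer $m$ prime to $p$ lies in $S(G_p)$ if and only if*
$$m=c\,\mathrm{Nm}(\alpha_0\alpha_1\cdots\alpha_{p-1}\,\alpha_\infty\,\delta^p)$$
*for some $c\in\mathbb Z$ and $\alpha_b,\alpha_\infty,\delta\in\mathbb Z[\zeta]$ such that*

1. *$m\equiv(c\,\mathrm{Nm}\,\alpha_\infty)^p \pmod {p^3}$;*
2. *for $2\le k\le p-2$, the function $b\mapsto\ell_k(\alpha_b)$ on $\mathbb F_p$ is a polynomial of degree at most $k$, whose coefficient of $b^k$ equals both $\ell_k(\alpha_\infty)$ and $\ell_k(\delta)$.*

Part (d) solves Problem 8.1 of [P2]. It is a special case of Proposition 4.2, which applies to every $p$-group of odd order.

In the last two theorems we write an abelian $p$-group as
$$G=C_{p^{k_1}}\times\cdots\times C_{p^{k_r}},\qquad k_1\ge\dots\ge k_r\ge1,\qquad |G|=p^n. \tag{1.1}$$

**Theorem 4.** *Let $G$ be as in (1.1), with $r\ge2$.*

*(a) For $p\le3$,*
$$\lambda(G)=\begin{cases}\min\{|G|-1,\ 3^{I(G)}\}&\text{if }p=2,\\ \min\{|G|-1,\ 2^{I(G)}\}&\text{if }p=3.\end{cases}$$
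*More precisely, the nonzero values of $|D_G|$ below $|G|-1$ are exactly the numbers $a^{I(G)}$ in that range with $a\ge1$ and $p\nmid a$.*

*(b) If $p\ge5$ and $k_1\le p^{r-2}k_2$, then $\lambda(G)=\tau_n$.*

The hypothesis of (b) holds if $k_1=k_2$, or if $r\ge2+\log_pn$. It therefore excludes only $n^{O(\log n)}$ of the abelian groups of order $p^n$, a proportion tending to zero as $n\to\infty$. We do not determine $\lambda$ for the excluded groups.

For $G$ as in (1.1), put $r_k=\#\{i:k_i\ge k\}$ and $x_+=\max(x,0)$, and let $G[d]$ be the $d$-torsion subgroup. Define
$$e(G)=1+\sum_{k=1}^{k_1}\frac{|G[p^{k-1}]|}{p^{k-1}}\sum_{j=0}^{p-2}\frac{p^{(r_k-j(j+1)/2)_+}-1}{p-1}.$$

**Theorem 5.** *(a) For $G$ as in (1.1), every multiple of $p$ in $S(G)$ is divisible by $p^{e(G)}$. This exponent is sharp if $r_2\le\binom{p-1}2$. In particular it is sharp for $C_p^n$, for all $p$ and $n$.*

*(b) Let $G$ be a finite abelian group in which each Sylow $p$-subgroup $P$ has rank at most $\binom{p-1}2$. Up to a set of density zero, $S(G)$ consists of the integers $m$ such that, for each $p$ dividing $|G|$,*
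$$m^{p-1}\equiv1 \pmod{pI(P)}\qquad\text{or}\qquad p^{e(P)}\mid m.$$

### Methods

Theorem 1 uses the idelic theory of orders of Eichler, Jacobinski and Fröhlich. Strong approximation, which was used for $G_p$ in [P2], fails for definite quaternion algebras; there we use bounds for Hecke eigenvalues. Theorems 2–4 rest on the integral logarithm of Oliver and Taylor. For Theorem 4 we combine it with a comparison of an algebraic integer and its complex conjugate, in the spirit of Amoroso and Dvornicich [AD].

## 2. Proof of Theorem 1

### A finite set with commuting relations

Put $\Lambda=\mathbb Z[G]$ and $A=\mathbb Q[G]=\prod A_i$. Here $A_i$ is central simple of degree $d_i$ over a field $K_i\subseteq\mathbb Q(\zeta_N)$, whose ring of integers we call $\mathcal O_i$. With $\mathrm{nr}$ the reduced norm,
$$D(x)=\prod_i\mathrm{Nm}(\mathrm{nr}\,x_i)^{d_i}.$$
A subscript $q$ denotes completion at $q$, and a hat denotes tensor product with $\widehat{\mathbb Z}$.

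Choose a maximal order $\mathcal M=\prod\mathcal M_i$ containing $\Lambda$. By [Re, §41], we have $N\mathcal M\subseteq\Lambda$, and
$$\Lambda_q=\mathcal M_q\cong\prod_i\prod_{\mathfrak q\mid q}M_{d_i}(\mathcal O_{i,\mathfrak q})\qquad\text{for }q\nmid N.\tag{2.1}$$

Let $V=\prod V_i$ be the group of units of $\widehat{\mathcal M}$ that are congruent to $1$ modulo $N$. Then $V\subseteq\widehat\Lambda^\times$. Let $A^+\subseteq A^\times$ consist of the elements whose reduced norms are all totally positive. By the Jordan–Zassenhaus theorem, the set
$$Y=A^+\backslash\widehat A^\times/V=\prod_iY_i$$
is finite. For a sign $\varepsilon$, let $Y(\varepsilon)$ be the set of classes $[a]$ with $a\in A^\times$ and $\operatorname{sgn}D(a)=\varepsilon$.

A subset $X\subseteq\widehat A^\times$ defines a relation on $Y$,
$$R_X=\{([z],[zx]):z\in\widehat A^\times,\ x\in X\}.$$
We have $R_X=R_{VXV}$, and the composite of $R_X$ and $R_{X'}$ is $R_{XVX'}$. If $X$ and $X'$ are supported at different places, these two relations therefore commute, with composite $R_{XX'}$. Let $R(q^e)$ be the relation defined by $\{x\in\Lambda_q:v_q(D(x))=e\}$.

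**Lemma 2.1.** *For an integer $m\ne0$ the following are equivalent.*

1. *$m\in S(G)$.*
2. *Some $x\in\widehat\Lambda\cap\widehat A^\times$ satisfies $v_q(D(x_q))=v_q(m)$ for all $q$, and $[x]\in Y(\operatorname{sgn}m)$.*
3. *The composite $\prod_{q\mid Nm}R(q^{v_q(m)})$ relates $[1]$ to a point of $Y(\operatorname{sgn} m)$.*

*Proof.* Statements 2 and 3 are equivalent by the rule for composites. If $m=D(F)$, then $x=F$ satisfies 2. Conversely, 2 gives $x=Fv$ with $v\in V$, $F\in A^\times$ and $\operatorname{sgn}D(F)=\operatorname{sgn}m$. Then $F=xv^{-1}\in A\cap\widehat\Lambda=\Lambda$, and $D(F)$ has the same sign and valuations as $m$. ∎

### The relations at good primes

The group $\mathrm{nr}\,V_i$ consists of all units of $\widehat{\mathcal O}_i$ congruent to $1$ modulo $N$. Indeed, a local maximal order is a matrix ring over the valuation ring of a division algebra. That algebra has an unramified maximal subfield, and the norm in an unramified extension is surjective on each level of the unit filtration.

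Hence the reduced norm induces a surjection $\nu$ from $Y_i$ to the narrow ray class group of $K_i$ modulo $N$.

For a prime $\mathfrak q\nmid N$ of $K_i$, let $H_{\mathfrak q}$ be the relation defined by the matrix $\operatorname{diag}(\pi_{\mathfrak q},1,\dots,1)$ in (2.1), where $\pi_{\mathfrak q}$ is a uniformizer. It changes only the coordinate in $Y_i$.

**Lemma 2.2.** *For all $\mathfrak q\nmid N$ outside a computable finite set, and all $y,y'\in Y_i$,*
$$(y,y')\in H_{\mathfrak q}\iff\nu(y')=\nu(y)[\mathfrak q].$$
*If $A_i$ is not a totally definite quaternion algebra, then $\nu$ is bijective and there are no exceptional $\mathfrak q$.*

*Proof.* The implication from left to right is clear.

Suppose first that $A_i$ is not a totally definite quaternion algebra, and let $\nu[z]=\nu[z']$. By the Hasse–Schilling–Maass theorem, every totally positive element of $K_i$ is a reduced norm. So we may change representatives to get $\mathrm{nr}\,z=\mathrm{nr}\,z'$. By strong approximation [PR, Theorem 7.12], $SL_1(A_i)$ is dense in $SL_1(\widehat A_i)$. Thus $z'z^{-1}\in SL_1(A_i)\,zV_iz^{-1}$, and $[z]=[z']$. So $\nu$ is bijective, and the lemma follows in this case.

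Now let $A_i$ be a totally definite quaternion algebra. Functions on $Y_i$ are the automorphic forms on $A_i^\times$ that are trivial at infinity and invariant under $V_i$. The invariant probability measure gives $[z]$ a mass proportional to
$$[A_i^\times\cap zV_iz^{-1}:K_i^\times\cap V_i]^{-1}.$$
Let $\kappa>0$ be the least mass. Let $\mathbf H$ be the Hecke operator at $\mathfrak q$ divided by $\mathrm{Nm}\,\mathfrak q+1$. Then $(y,y')\in H_{\mathfrak q}$ exactly when $(\mathbf H1_{y'})(y)>0$.

The one-dimensional automorphic representations contribute exactly the functions that factor through $\nu$. By Jacquet and Langlands [JL], every other constituent has the same component at $\mathfrak q$ as a unitary cuspidal representation of $GL_2$. By Gelbart and Jacquet [GJ], its Satake parameters have absolute value at most $(\mathrm{Nm}\,\mathfrak q)^{1/4}$. Hence $\mathbf H$ has norm at most $2(\mathrm{Nm}\,\mathfrak q)^{-1/4}$ on the orthogonal complement of the functions that factor through $\nu$.

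Write $1_{y'}=\phi_0+\phi_1$, where $\phi_0$ is obtained by averaging over the fibres of $\nu$. Then $\phi_0\ge\kappa$ on the fibre containing $y'$, and $\|\phi_1\|\le1$. If $\nu(y')=\nu(y)[\mathfrak q]$, it follows that
$$(\mathbf H1_{y'})(y)\ge\kappa-2\kappa^{-1/2}(\mathrm{Nm}\,\mathfrak q)^{-1/4}.$$
This is positive when $\mathrm{Nm}\,\mathfrak q>16\kappa^{-6}$. The number $\kappa$ is computable, as explained in the proof of (c) below. ∎

### Proof of (a)

Let $E$ consist of the prime divisors of $N$ and the primes below the exceptional set of Lemma 2.2. For $q\nmid N$, elementary divisors in (2.1) give
$$R(q^e)=\bigcup\ \prod_{i}\prod_{\mathfrak q\mid q}H_{\mathfrak q}^{\,c_{i,\mathfrak q}}.$$
The union is over all $c_{i,\mathfrak q}\ge0$ with $\sum d_if(\mathfrak q/q)c_{i,\mathfrak q}=e$, where $f$ is the residue degree.

The field $L$ is Galois over $\mathbb Q$ and unramified at primes not dividing $N$. It contains the narrow ray class field modulo $N$ of each $K_i$, because the norm from $\mathbb Q(\zeta_N)$ to $K_i$ preserves congruence to $1$ modulo $N$. The Frobenius class of $q$ in $L$ therefore determines the residue degrees and ray classes of the primes above $q$ in each $K_i$.

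By Lemma 2.2, $R(q^e)$ depends only on $e$ and the type of $q$. Lemma 2.1 now gives (a).

### Proof of (b)

Put $k=|Y|!$, $s=Nk$, $h=Ns$ and $e_0=h(N|Y|+1)$. Central ideles permute $Y$, so their $k$th powers act trivially. We claim that for every prime $q$,
$$R(q^e)=R(q^{e-h})\qquad\text{for }e>e_0.\tag{2.2}$$

Multiplication by $q^s\in\Lambda_q$ shows that $R(q^j)\subseteq R(q^{j+h})$ for all $j\ge0$. For the reverse inclusion in (2.2), form a directed graph on $Y\times\mathbb Z/h\mathbb Z$ with edges
$$([z],j)\longrightarrow([zx],\,j+v_q(D(x)))\qquad\text{for }x\in\mathcal M_q\text{ with } v_q(D(x))\le N.$$
By elementary divisors over local division algebras [Re, §17], every element of $\mathcal M_q\cap A_q^\times$ is a product of divisors of $q$ in $\mathcal M_q$. Each such divisor $x$ has $v_q(D(x))\le N$.

So a pair $(y,y')\in R(q^e)$ gives a path from $(y,0)$ to $(y',e)$. A shortest such path has fewer than $h|Y|$ edges. It yields $x'\in\mathcal M_q$ relating $y$ to $y'$, with $v_q(D(x'))<Nh|Y|$ and $v_q(D(x'))\equiv e \pmod h$. Now $q^sx'\in\Lambda_q$. Hence $(y,y')\in R(q^{e'})$ for some $e'<e_0$ congruent to $e$ modulo $h$. Since $R(q^{e'})\subseteq R(q^{e-h})$, this proves (2.2).

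Let $0\ne m\in S(G)$. If $v_q(m)>e_0$ for some $q$, then $m/q^h\in S(G)$ by (2.2) and Lemma 2.1. Also $q^h=D(q^s)\in S(G)$, so $m$ factors in $S(G)$.

Next suppose that $J\ge J_0:=k(|Y|^2+2)$ primes outside $E$ have the same type and the same exponent $e\ge1$ in $m$. They define the same relation $R$. This relation contains a permutation of $Y$, namely the one given by the central element of $\Lambda_q$ equal to $q^e$ in the trivial component and $1$ elsewhere. So $R^k$ contains the identity.

Each chain $R^j\subseteq R^{j+k}\subseteq\cdots$ is constant as soon as two consecutive terms agree, and it has at most $|Y|^2$ strict steps. Thus $R^J=R^{J-k}$. If $m'$ is the product of $k$ of these prime powers, Lemma 2.1 shows that $m'$ and $m/m'$ both lie in $S(G)$.

If neither factorization is available, then $m$ has at most $B=e_0(|E|+[L:\mathbb Q]e_0J_0)$ prime factors. Induction proves (b).

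### Proof of (c)

Each $Y_i$ is computable. In the first case of Lemma 2.2 it is a ray class group. In the second case it is the set of isomorphism classes of right $\mathcal M_i$-ideals equipped with a generator modulo $N$. Ideal classes, isomorphisms of ideals, and unit groups modulo the centre are computable for definite quaternion orders [KV]. This gives $Y_i$ and the masses, and hence $E$ and $B$.

The sets $Y(\varepsilon)$ come from representatives of the finite group $A^\times/A^+$ of sign patterns. The relation $R(q^e)$ is given by the finitely many $V_q$-cosets in its defining compact set. So condition 3 of Lemma 2.1 is decidable. By Chebotarev's theorem, a search finds an integer of each pattern with at most $B$ prime factors. Testing these integers gives the list. ∎

## 3. The integral logarithm and Theorem 2

Let $G$ be a $p$-group and $\mathcal K$ its set of conjugacy classes. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. From now on, $\log$ is the $p$-adic logarithm. On $p$-adic units, its kernel is the group of roots of unity.

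Extend class functions linearly to $\mathbb Q_p[\mathcal K]$. For $u\in\mathbb Z_p[G]^\times$, define $\operatorname{Log}u\in\mathbb Q_p[\mathcal K]$ by
$$\chi(\operatorname{Log}u)=\log\det\rho_\chi(u)$$
for every irreducible character $\chi$, where $\rho_\chi$ affords $\chi$.

Let $\Phi$ be the linear map $[g]\mapsto[g^p]$. Its eigenvalues lie in $\{0,1\}$, so $1-\Phi/p$ is invertible. Put $\epsilon=(-1)^{p-1}$ and define
$$\omega:\mathbb Z_p[\mathcal K]\to\langle\epsilon\rangle\times G^{\rm ab},\qquad \sum a_g[g]\mapsto\prod(\epsilon,g)^{a_g}.$$

**Theorem** (Oliver, Taylor; see [Ol, Theorems 6.2 and 6.6]). *The image of $\mathbb Z_p[G]^\times$ under $(1-\Phi/p)\operatorname{Log}$ is contained in $\mathbb Z_p[\mathcal K]$ and equals $\ker\omega$.*

Let $\xi\in\mathbb Q_p[\mathcal K]$ and $a=(1-\Phi/p)\xi=\sum a_g[g]$. We record three identities.

The class function $o(g)=|G|/\operatorname{ord}g$ satisfies $o(g)-o(g^p)/p=0$ for $g\ne1$. At $g=1$ this difference is $(1-1/p)|G|$. So $o(a)$ is $1-1/p$ times the value of the regular character at $\xi$. For $\xi=\operatorname{Log}u$ this says
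$$\log D(u)=\frac p{p-1}\sum_{[g]}a_g\frac{|G|}{\operatorname{ord}g}.\tag{3.1}$$

Next, $a_1=\xi_1-p^{-1}\sum_{[g]:\,g^p=1}\xi_g$. By orthogonality of characters,
$$|G|\,a_1=\sum_\chi w_\chi\,\chi(\xi),\qquad w_\chi=\chi(1)-\frac1p\sum_{g^p=1}\chi(g)\in\mathbb Q.\tag{3.2}$$

Finally, suppose that $\Omega=\{g:g^p=1\}$ is a subgroup. For $\xi=\operatorname{Log}u$, identity (3.2) becomes
$$|G|\,a_1=\log D_G(u)-\frac{|\Omega|}p\log D_{G/\Omega}(u).\tag{3.3}$$
Since $a_1\in\mathbb Z_p$, this contains the congruence for $G_p$ in [P2, Theorem A(a)]. Congruences of this kind for abelian groups appear in [DMPP].

### Proof of Theorem 2

**Reduction to $P$.** Left multiplication by a unit of $\mathbb Z_p[G]$ is an invertible matrix over the local ring $\mathbb Z_p[P]$. It is therefore a product of elementary and diagonal matrices. Hence $U_p(G)\subseteq U_p(P)$.

For $u\in\mathbb Z_p[P]^\times$ we have $D_G(u)=D_P(u)^{[G:P]}$. So $U_p(G)$ contains the pro-$p$ part of $U_p(P)$.

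Now let $\ell$ be a prime dividing $p-1$. Let $Q$ be a Sylow $\ell$-subgroup of $G$, and put $e_Q=|Q|^{-1}\sum_{g\in Q}g$. For $c$ in the group $\mu_{p-1}\subset\mathbb Z_p^\times$ of $(p-1)$st roots of unity,
$$D_G(1+(c-1)e_Q)=c^{[G:Q]}.$$
Thus $U_p(G)$ contains the $\ell$-part of $\mu_{p-1}$ for each $\ell$. We conclude that $\mu_{p-1}\subseteq U_p(G)=U_p(P)$, and we may assume $G=P$.

**Odd $p$.** By (3.1), $\log U_p(G)\subseteq pI\mathbb Z_p$. Take $g$ of maximal order. The element $[g]+[g^{-1}]$ lies in $\ker\omega$, so the closed group $\log U_p(G)$ contains $2pI\mathbb Z_p$. Both inclusions hold for every $p$, and they settle the case of odd $p$.

**The prime $2$.** If $G=\langle x\rangle$, then $D(1+x+\dots+x^{c-1})=c$ for odd $c>0$. So $U_2(G)=\mathbb Z_2^\times$.

Let $G$ be noncyclic. We first show that $D(u)\equiv1 \pmod4$. The nonlinear characters contribute a square. The linear characters of order at least $4$ contribute a norm from $\mathbb Z_2[i]$. The number of characters $G\to\{\pm1\}$ is divisible by $4$, and so is the sum of their values at $u$. Hence an even number of those values are $3$ modulo $4$, which proves the claim.

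It remains to decide whether $\log U_2(G)$ is $2I\mathbb Z_2$ or $4I\mathbb Z_2$. Let $\phi:G\to\mathbb F_2$ be the indicator function of the elements of maximal order. By (3.1), the second case occurs exactly when the linear extension of $\phi$ vanishes on $\ker\omega$. This means that it factors through $\omega$, that is, $\phi$ is a constant plus a homomorphism. Since $\phi(1)=0$, this is the stated condition.

**The last assertions.** If $p\nmid D(F)$, then $F$ is a unit of $\mathbb Z_p[G]$. Put $\Sigma=\sum_gg$, so that $D(1+t\Sigma)=1+|G|t$. Thus $D$ maps $\mathbb Z_q[G]$ onto $\mathbb Z_q$ whenever $q\nmid|G|$. The Chinese remainder theorem completes the proof. ∎

## 4. Proof of Theorem 3

Let $|G|=p^n$.

**Lemma 4.1.** *If $p\mid D(F)$, then $p^{n+1}\mid D(F)$.*

*Proof.* The element $F$ lies in the radical of the local ring $\mathbb Z_p[G]$, so it is topologically nilpotent. Hence each simple factor of $\mathbb Q[G]$ contributes a multiple of $p$ to $D(F)$. There are at least $n+1$ simple factors, since each step of a chief series adds at least one. ∎

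For odd $p$, call $\alpha=(\alpha_\chi)$ a *family* if each $\alpha_\chi$ is an algebraic integer prime to $p$, and $\alpha_{\sigma\chi}=\sigma\alpha_\chi$ for all $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Equivalently, $\alpha$ is an element of $\prod\mathcal O_i$ prime to $p$. Define $\xi(\alpha)\in\mathbb Q_p[\mathcal K]$ by $\chi(\xi(\alpha))=\log\alpha_\chi$.

**Proposition 4.2.** *Let $p$ be odd. Then $m\in S^*(G)$ if and only if $m=\prod_\chi\alpha_\chi^{\chi(1)}$ for a family $\alpha$ with $(1-\Phi/p)\xi(\alpha)\in\ker\omega$.*

*Proof.* For necessity, take $\alpha_\chi=\det\rho_\chi(F)$.

Conversely, let $\alpha$ be such a family. By Roquette's theorem [Ol, Theorem 9.1], each nontrivial factor $A_i$ is a matrix algebra over $K_i=\mathbb Q(\zeta_{p^j})$, for some $j\ge1$. By the Oliver–Taylor theorem, $\xi(\alpha)=\operatorname{Log}u$ for some $u\in\mathbb Z_p[G]^\times$. Hence $\mathrm{nr}(u)_i=\theta_i\alpha_i$, where $\theta_i$ is a root of unity in the local field $K_{i,p}$. After multiplying $u$ by an element of $\mu_{p-1}$, we may assume that $\theta_i=1$ in the trivial component.

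In every other component, $\theta_i\in\mu_{p^j}\times\mu_{p-1}$ is a $p$-adic limit of global units. Indeed, for $p\nmid c$, the $p^t$th powers of the unit $(1-\zeta_{p^j}^c)/(1-\zeta_{p^j})$ tend to the Teichmüller representative of $c$.

The group $\mathrm{nr}(\mathbb Z_p[G]^\times)$ is open, since it contains $\mathrm{nr}\,V_p$. Global units of the nontrivial $K_i$ have norm $1$. So we may multiply $\alpha$ by global units, without changing $m$, to arrange that $\alpha\in\mathrm{nr}(\mathbb Z_p[G]^\times)$.

Using diagonal matrices at the other primes, we obtain $x\in\widehat\Lambda$ with $\mathrm{nr}\,x=\alpha$. Choose $y\in A^\times$ with $\mathrm{nr}\,y=\alpha$. Then $[x]=[y]$ by Lemma 2.2, and $m\in S(G)$ by Lemma 2.1. ∎

**Proof of (a).** For $p=2$, use $1+t\Sigma$ with $t\in\mathbb Z$. For odd $p$, write $m\in T_n$ as $\theta(1+p^nt)$ with $\theta\in\mu_{p-1}$ and $t\in\mathbb Z_p$. Let $\alpha$ equal $m$ at the trivial character and $1$ elsewhere. Then $\xi(\alpha)=\operatorname{Log}(1+t\Sigma)$, and Proposition 4.2 applies. (This part also follows from the theory of Swan modules; see [Ta].)

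**Proof of (b).** Suppose $D(F)=\pm q$ with $q$ prime. By Lemma 4.1, $q\ne p$. One Galois orbit of characters contributes $\pm q$ to $D(F)$, and all others contribute $\pm1$. A character $\chi$ in that orbit must be linear. By (3.2),
$$w_\chi\log q\in p^n\mathbb Z_p.$$

Let $s$ and $s'$ be the numbers of subgroups of order $p$ in $G$ and in $\ker\chi$. Then $\sum_{g^p=1}\chi(g)=1+ps'-s$, so
$$w_\chi=1-s'+\frac{s-1}p.$$
Since $G$ is noncyclic, $\ker\chi\ne1$, and hence $s'\equiv1 \pmod p$. Under our hypothesis on $G$ we have $s\equiv1+p\pmod{p^2}$. This is the theorem of Kulakoff for odd $p$, and of Alperin, Feit and Thompson for $p=2$; see [Be, §1].

Thus $w_\chi\equiv1\pmod p$, and $\log q\in p^n\mathbb Z_p$. For odd $p$ this says $\pm q\in T_n$. For $p=2$ it gives $D(F)\equiv\pm1\pmod{2^n}$, and Theorem 2 fixes the sign. The converse is part (a).

**Proof of (c).** If $G$ has exponent $p$, then $pI(G)=p^n$. Theorem 2 and part (a) give $S^*(G)=T_n$. Lemma 4.1 then gives $\lambda(G)=\tau_n$. If $G$ is cyclic, every integer prime to $p$ occurs [Ne].

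In all other cases $pI(G)<p^n$. Dirichlet's theorem gives a prime $q\in U_p(G)$ outside $T_n$. By (b), $q\notin S(G)$. By Theorem 2, $q$ is congruent to an element of $S^*(G)$ modulo every positive integer. So $S^*(G)$ is not a union of residue classes to any modulus.

**Proof of (d).** Write $G_p=\langle x,y\mid x^{p^2}=y^p=1,\ yxy^{-1}=x^{1+p}\rangle$ and $z=x^p$. The conjugacy classes are the elements $z^j$ and the cosets $x^{v_1}y^{v_2}\langle z\rangle$ with $0\ne v\in\mathbb F_p^2$. The elements of such a coset have $p$th power $z^{v_1}$.

The linear characters are $\chi_s(v)=\zeta^{s\cdot v}$, for $s\in\mathbb F_p^2$. The others are the conjugates of a character $\psi$ which vanishes off $\langle z\rangle$ and has $\psi(z^j)=p\zeta^j$. A family is thus given by values $c$, $\alpha_b$, $\alpha_\infty$, $\delta$ at $\chi_0$, $\chi_{(b,1)}$, $\chi_{(1,0)}$, $\psi$ respectively. Put $\xi=\xi(\alpha)$ and $a=(1-\Phi/p)\xi$. We must decide when $a\in\ker\omega$.

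*The identity class.* By (3.2), $p^3a_1=\log m-p\log(c\,\mathrm{Nm}\,\alpha_\infty)$. All the norms are $1$ modulo $p$. So $a_1\in\mathbb Z_p$ is equivalent to condition 1, which we now assume.

*The other central classes.* Since $\psi(g^p)=p\chi_{(1,0)}(g)$, we have
$$p\sum_ja_{z^j}\zeta^j=\psi(a)=\log\delta-\log\alpha_\infty.$$
So all $a_{z^j}$ are integral exactly when $\ell_k(\delta)=\ell_k(\alpha_\infty)$ for all $k$.

*The noncentral classes.* Let $\bar\xi$ be the image of $\xi$ in $\mathbb Q_p[C_p^2]$. For $v\ne0$ we have $a_v=\bar\xi_v$. The coefficient $\bar\xi_0=p^{-2}(\log m-p\log\mathrm{Nm}\,\delta)$ is integral by condition 1.

If $\bar\xi$ is integral, then modulo $p$,
$$\log\alpha_{\chi_s}=\sum_{k=0}^{p-2}\frac{w^k}{k!}\sum_v\bar\xi_v\,(s\cdot v)^k.$$
Hence $s\mapsto\ell_k(\alpha_{\chi_s})$ is a binary form of degree $k$, which is the rest of condition 2. The coefficient of $w$ vanishes, so $\sum\bar\xi_vv=0$ in $\mathbb F_p^2$. Thus $\omega(a)=1$ holds automatically once $a$ is integral.

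Conversely, suppose these functions are forms $f_k$ of degree $k$. Evaluate $\sum f_k$ at the truncated logarithms of the two generators of $C_p^2$. This gives $\eta\in\mathbb Z_p[C_p^2]$ such that $\chi_s(\bar\xi-\eta)=p\beta_s$ with every $\beta_s$ integral. Then
$$p(\bar\xi-\eta)_v=\sum_s\beta_s\zeta^{-s\cdot v}$$
lies in $\mathbb Z_p$, and its residue modulo $p$ is independent of $v$. That residue is $0$ for $v=0$. So $\bar\xi$ is integral, and Proposition 4.2 proves (d). ∎

Degree conditions of the same kind occur for $C_p^2$ in [P1].

## 5. Proof of Theorem 4

Let $G$ be as in (1.1), with $r\ge2$. Suppose that $m=|D_G(F)|$ satisfies
$$1<m<\tau_n.$$
Note that $\tau_n\le p^n-1$, with equality for $p\le3$. By Lemma 4.1, $p\nmid m$.

Put $\xi=\operatorname{Log}F$, $\Omega=G[p]$ and $M=|D_{G/\Omega}(F)|$. The integer $M$ divides $m$. By (3.3),
$$\log m\equiv p^{r-1}\log M\pmod{p^n}.\tag{5.1}$$
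If $M=1$, then $m$ or $-m$ would lie in $T_n$. Hence $M\ge2$.

For $1\ne z\in\Omega$, define the integer
$$P_z=\Bigl|\prod_{\chi(z)\ne1}\chi(F)\Bigr|\le \frac mM.$$
Let $Z_0$ be the subgroup of order $p$ in the first factor of (1.1). We use two facts.

**(F1)** *If $g$ has order $p^j>1$ and $Z_0\not\subseteq\langle g\rangle$, then $\xi_g\in p^{j-k_2}\mathbb Z_p$.*

Indeed, a cyclic subgroup of order greater than $p^{k_2}$ contains $Z_0$. So every cyclic subgroup containing $g$ has order at most $p^{k_2}$. Now apply downward induction on $j$ to the relation $\xi_g-p^{-1}\sum_{h^p=g}\xi_h\in\mathbb Z_p$.

**(F2)** *A Galois orbit of characters of order $p^k$ contributes to $m$ a factor congruent to $1$ modulo $p^k$.*

Indeed, that factor is the norm of an ideal of $\mathbb Z[\zeta_{p^k}]$ prime to $p$.

**Lemma 5.1.** *Suppose that $p$ is odd, or that $p=2$, $r\ge3$ and $k_r\ge2$. Then $P_z$ is the same perfect square for all $z\in\Omega\setminus Z_0$.*

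*Proof.* By orthogonality and (F1), for such $z$ we have
$$\log P_z=(p-1)p^{n-1}\xi_1-p^{n-1}\sum_{j=1}^{p-1}\xi_{z^j}\equiv(p-1)p^{n-1}\xi_1\pmod{p^{n-k_2}}.\tag{5.2}$$
Also $n\ge2k_2$.

*Odd $p$.* Put $\zeta=\zeta_p$ and $\beta=\prod_{\chi(z)=\zeta}\chi(F)\in\mathbb Z[\zeta]$, so that $P_z=\mathrm{Nm}\,\beta$. By (F1),
$$\log(\beta/\bar\beta)=p^{n-1}\sum_{j=1}^{p-1}\xi_{z^j}(\zeta^j-\zeta^{-j})\in p^{n-k_2}(1-\zeta)\mathbb Z_p[\zeta].$$
The exponential converges on this ideal, and $\beta/\bar\beta\equiv1\pmod{1-\zeta}$. Hence, for some $t$,
$$\beta\equiv\zeta^t\bar\beta \pmod{p^{n-k_2}(1-\zeta)}.$$
In each complex embedding, $|\beta-\zeta^t\bar\beta|\le2|\beta|$. If $\beta\ne\zeta^t\bar\beta$, taking norms gives
$$p^{n(p-1)/2+1}\le\mathrm{Nm}(\beta-\zeta^t\bar\beta)\le2^{p-1}P_z<2^{p-2}p^n.$$
This is impossible for $n\ge2$. So $\beta$ is a power of $\zeta$ times a real element, and $P_z=R_z^2$ for a positive integer $R_z<\sqrt{p^n/2}$.

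By (5.2), $R_z\equiv\pm R_{z'}\pmod{p^{n-k_2}}$ for $z,z'\in\Omega\setminus Z_0$. If $n>2k_2$, then $R_z+R_{z'}<\sqrt{2p^n}<p^{n-k_2}$, so $R_z=R_{z'}$.

If $n=2k_2$, then $G=C_{p^k}^2$ with $k=k_2$, and $R_z\equiv\pm1\pmod{p^k}$ by (F2). Since $R_z^2<(p^{2k}-1)/2\le(p^k-1)^2$, we get $R_z=1$.

*The prime $2$.* The group $G/\Omega$ has rank at least $3$. By Theorem 2, $M\equiv\pm1\pmod8$, so $M\ge7$.

Write $z=g^2$, and put $\beta=\prod_{\chi(g)=i}\chi(F)\in\mathbb Z[i]$. Then $P_z=|\beta|^2$. By (F1),
$$\log(\beta/\bar\beta)=2^{n-1}i\,(\xi_g-\xi_{g^{-1}})\in2^{n-k_2+1}\mathbb Z_2[i].$$
Hence $\beta\equiv i^t\bar\beta\pmod{2^{n-k_2+1}}$ for some $t$. Since $|\beta-i^t\bar\beta|<2^{n/2+1}$, this congruence is an equality. As $\beta$ has odd norm, it is real or purely imaginary. So $P_z=R_z^2$ for a positive integer $R_z$.

By (5.2), $R_z\equiv\pm R_{z'}\pmod{2^{n-k_2-1}}$. Here $n\ge2k_2+2$, so
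$$R_z+R_{z'}<2\sqrt{2^n/7}<2^{n/2}\le2^{n-k_2-1}.$$
Therefore $R_z=R_{z'}$. ∎

**Lemma 5.2.** *Assume the hypotheses of Lemma 5.1, and put $b=(p^{r-1}-1)/(p-1)$. Then $m=MQ^b$ for a positive integer $Q$ with*
$$Q\equiv1\pmod{p^{k_2}},\qquad \log Q\equiv(p-1)\log M\pmod{p^n}.$$
*If $p$ is odd, then $Q$ is a square.*

*Proof.* For each subgroup $W$ of index $p$ in $\Omega$, define the integer
$$Q_W=\Bigl|\prod_{\ker\chi\cap\Omega=W}\chi(F)\Bigr|.$$
Then $m=M\prod_WQ_W$ and $P_z=\prod_{W\not\ni z}Q_W$. Writing $P_Z=P_z$ for $Z=\langle z\rangle$, we have
$$Q_W^{\,p^{r-1}}=\prod_{Z\not\subseteq W}P_Z\Big/\prod_{Z\subseteq W}P_Z^{\,p-1}.$$
To check this, note that $p^{r-1}$ subgroups $Z$ are not contained in $W$. For $W'\neq W$, exactly $(p-1)p^{r-2}$ subgroups $Z$ lie in neither $W$ nor $W'$, and $p^{r-2}$ lie in $W$ but not in $W'$.

By Lemma 5.1, $Q_W$ therefore depends only on whether $W$ contains $Z_0$.

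There are $p^{r-1}$ subgroups $W$ that do not contain $Z_0$. Their characters have order $p^{k_1}$, so their common value $Q_W$ is $1$ modulo $p^{k_1}$ by (F2). If it exceeded $1$, we would have $m>p^{k_1p^{r-1}}\ge p^{k_1r}\ge p^n$. So it equals $1$.

Let $Q$ be the common value for the $b$ subgroups $W$ that contain $Z_0$. Then $m=MQ^b$. One of these $W$ meets the second factor of (1.1) trivially, so (F2) gives $Q\equiv1\pmod{p^{k_2}}$. The congruence for $\log Q$ follows from (5.1), because $p\nmid b$. Finally, for $z\notin Z_0$ the square $P_z$ equals $Q^{p^{r-2}}$. So $Q$ is a square when $p$ is odd. ∎

**Proof of (b).** Suppose $m$ exists. If $Q=1$, then Lemma 5.2 gives $m=M\in T_n$, which is impossible. So $\sqrt Q\ge p^{k_2}-1$, and
$$m\ge2(p^{k_2}-1)^{2b}.$$
If $r=2$, then $k_1=k_2$, and the right side is at least $p^n$. If $r\ge3$, then
$$n\le(p^{r-2}+r-1)k_2\le(b+1)k_2\le\tfrac32bk_2.$$
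Since $(p^{k_2}-1)^2\ge p^{3k_2/2}$, we again get $m\ge p^n$. This contradiction shows $\lambda(G)\ge\tau_n$. Theorem 3(a) gives equality.

**Proof of (a).** Let $p\le3$. We use the following remark.

**(F3)** *If $c,d$ are positive integers prime to $p$, with $cd<p^n-1$ and $\log c\equiv\log d\pmod{p^n}$, then $c=d$.*

Indeed, $c\equiv\pm d\pmod{p^n}$ and $c+d\le cd+1<p^n$.

We prove by induction on $|G|$ that $m$ is an $I(G)$th power.

First suppose $p=2$, $r\ge3$ and $k_r=1$. Let $z$ generate the last factor. It is not a square in $G$, so $\xi_z\in\mathbb Z_2$. Put $m'=m/P_z=|D_{G/\langle z\rangle}(F)|$. Then $\log m'-\log P_z=2^n\xi_z$, and (F3) gives $m=m'^2$. Now $m'<2^{n/2}<2^{n-1}-1$, and $I(G/\langle z\rangle)=I(G)/2$. The induction hypothesis settles this case.

In all other cases we claim that
$$m=M^{p^{r-1}}.\tag{5.3}$$

* For $p=2$ and $r=2$, use (5.1) and apply (F3) to $m/M$ and $M$.
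* For $p=2$ and $r\ge3$, use Lemma 5.2 and apply (F3) to $Q$ and $M$.
* For $p=3$, use Lemma 5.2 and apply (F3) to $\sqrt Q$ and $M$.

We have $I(G)=p^{r-1}I(G/\Omega)$. So (5.3) finishes the argument if $G/\Omega$ is cyclic. Otherwise $|G/\Omega|=p^t$ with $t=n-r\ge2$, and the induction hypothesis finishes it provided $M<p^t-1$.

Suppose instead that $M\ge p^t-1$, so that $M>p^{t-1/2}$. Then (5.3) gives
$$(t-\tfrac12)\,p^{r-1}<t+r.$$
This fails whenever $p^{r-1}\ge r+1$. Hence $p=r=2$, and then $t=2$. In this case $G=C_4^2$, $M=3$ and $m=9$. But $m/M\equiv1\pmod4$ by (F2), a contradiction. This completes the induction.

Conversely, let $x\in G$ have maximal order and let $p\nmid a$. Then $D_G(1+x+\dots+x^{a-1})=a^{I(G)}$. Also $D_G(1-\Sigma)=1-|G|$. This proves (a). ∎

## 6. Proof of Theorem 5

**The lower bound.** Let $x_1,\dots,x_r$ generate the factors in (1.1). Let $F\in\mathbb Z_p[G]$ with $p\mid D(F)$. Then $p$ divides the augmentation of $F$.

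Fix $k\ge1$ and put $\zeta=\zeta_{p^k}$ and $\pi=1-\zeta$. A character $\chi$ of order $p^k$ has $\chi(x_i)=\zeta^{c_i}$, where $p\mid c_i$ for $i>r_k$. The vector $c=(c_1,\dots,c_{r_k})\bmod p$ is nonzero, and each nonzero vector comes from $|G[p^{k-1}]|$ characters.

Identify $\mathbb Z_p[\zeta]/(\pi^{p-1})$ with $\mathbb F_p[w]/(w^{p-1})$ by $\zeta\mapsto\exp w$. Then $\chi(F)$ maps to $\sum_{j=1}^{p-2}f_j(c)w^j$, where $f_j$ is a form of degree $j$.

Warning's second theorem [LN, Theorem 6.11] concerns polynomials over $\mathbb F_p$ in $s$ variables whose degrees sum to at most $d$. It says that if they have one common zero, then they have at least $p^{s-d}$. So for $0\le j\le p-2$, at least
$$p^{(r_k-j(j+1)/2)_+}-1\tag{6.1}$$
nonzero vectors $c$ give $v_\pi(\chi(F))>j$. We have $v_p(\pi)=1/(p^{k-1}(p-1))$. Summing over $j$ and $k$, and adding $1$ for the trivial character, gives $v_p(D(F))\ge e(G)$.

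**Sharpness.** The construction extends the examples in [MP2]. Divide the first $\binom{p-1}2$ positive integers into consecutive blocks $J_1,\dots,J_{p-2}$, with $|J_j|=j$. Let $\mathcal N_j$ be an integral form of degree $j$ in the variables indexed by $J_j$ that reduces to a norm form of $\mathbb F_{p^j}/\mathbb F_p$. Put $x_i=1$ for $i>r$, and
$$F_t=pt+\sum_{j=1}^{p-2}\mathcal N_j\bigl((x_i-1)_{i\in J_j}\bigr).$$

If $J_j$ is the first block on which $c$ is nonzero, then $v_\pi(\chi(F_t))=j$. If there is no such block, the hypothesis $r_2\le\binom{p-1}2$ forces $k=1$. In that case $\chi(F_1)=p$, which has $v_\pi=p-1$. So every count (6.1) is exact for $F_1$, and no valuation exceeds $p-1$. Thus $v_p(D(F_1))=e(G)$, which proves (a).

**The local values in (b).** If $r\le\binom{p-1}2$, then $p/\chi(F_0)$ has positive valuation for every $\chi\ne1$. Hence
$$D(F_t)=p^{e(G)}u\,t\,(1+pg(t))$$
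with $u\in\mathbb Z_p^\times$ and $g\in\mathbb Z_p[t]$. By Hensel's lemma, this takes every value in $p^{e(G)}\mathbb Z_p$.

Now let $G$ be abelian with Sylow $p$-subgroup $P$. Taking determinants over $\mathbb Z_p[P]$ shows that $D_G(\mathbb Z_p[G])\subseteq D_P(\mathbb Z_p[P])$. Equality holds because $\mathbb Z_p[P]$ is a direct factor of the ring $\mathbb Z_p[G]$. By Theorem 2, the conditions in (b) therefore say exactly that $m\in D_G(\mathbb Z_p[G])$ for each $p$ dividing $N=|G|$.

**From local to global.** We show that, for any finite abelian group, almost every integer with this local property lies in $S(G)$. The use of ray classes here follows [Tr] and [P1].

Let $m\ne0$ have the local property. Choose $F\in\mathbb Z[G]$ with $D(F)/m\in1+N\mathbb Z_p$ for all $p\mid N$. For each nontrivial component $K_i$, let $\mathfrak a_i$ be the part of the ideal $(F_i)$ prime to $N$.

For each narrow ray class modulo $N$ of each $K_i$, consider the rational primes $q\nmid N$ that are norms of prime ideals in that class. These form finitely many sets of primes, each of positive density. Outside a set of density zero, $m$ has at least $N$ prime factors in each of them. For such $m$, choose distinct primes $q_i\mid m$ with $q_i\nmid N$ and
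$$q_i=\mathrm{Nm}\,\mathfrak q_i,\qquad \mathfrak q_i=\gamma_i\mathfrak a_i,\qquad \gamma_i\equiv1\ (\mathrm{mod}^\times N).$$

Define the trivial component $\gamma_0\in\mathbb Q$ of $\gamma=(\gamma_i)$ by the equation $D(\gamma F)=m$. Then $\gamma_0\equiv1\ (\mathrm{mod}^\times N)$ as well. At a prime $p\mid N$ we have $\gamma\in V_p$, so $\gamma F\in\Lambda_p$.

At a prime $q\nmid N$, the nontrivial components of $\gamma F$ are integral. Its trivial component is $m/\prod q_i$ up to a $q$-adic unit, so it is integral too. Hence $\gamma F\in\mathbb Z[G]$, and $m\in S(G)$. ∎
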